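\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thintro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{df}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathbf F}

\title{Homology of automorphism groups of free Lie algebras\\ and of free products of algebras}
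\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral homology of the automorphism group of the free Lie algebra of rank $n$ over an infinite field $k$: in every degree and every rank, it is the homology of $\GL_n(k)$. Over an arbitrary field the same is true in the limit $n\to\infty$, which is a counterpart of Galatius's theorem on free groups. The proofs apply to every homogeneous variety in which subalgebras of free algebras are free. They also settle the analogue of the Hatcher--Wahl stability conjecture for finitely generated non-associative algebras: it holds if and only if $k$ is infinite. Our tool is a contractible complex of degree functions, which plays the part of Outer space.
\end{abstract}

\section*{Introduction}

Fix a field $k$ and a variety of $k$-algebras, for instance that of Lie algebras. The free powers $A^{*n}$ of an algebra $A$ form an increasing sequence, and so do their automorphism groups. We study the resulting maps in integral homology,
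$$\alpha^A_{n,i}:H_i(\Aut(A^{*n}))\to H_i(\Aut(A^{*n+1})).$$
If $A$ is free on one generator, then $A^{*n}$ is the free algebra $F_n$, and $\Aut(F_n)$ contains $\GL_n(k)$.

\smallskip\noindent
For groups the question has a long history. Stability for free groups is due to Hatcher and Vogtmann \cite{Ha,HV}. Hatcher and Wahl \cite{HW} conjectured stability for the free powers of other groups, in the range $n\geq 2i+2$. Collinet, Djament and Griffin \cite{CDG} proved it for finite free products of indecomposable groups other than $\Z$. Galatius \cite{Ga} showed that the automorphism groups of free groups have the stable homology of their most obvious subgroups, the symmetric groups.

\smallskip\noindent
For algebras, the results we know of concern generators and relations. Cohn \cite{Co64} proved that the automorphism group of a free Lie algebra is generated by elementary automorphisms. Lewin \cite{Le} extended this to other varieties, and Umirbaev \cite{Um} found defining relations. The stable homology is governed by the algebraic $K$-theory of the variety, in the sense of Bohmann and Szymik \cite{BS}. To our knowledge, neither the higher homology nor this $K$-theory has been computed for Lie algebras.

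\begin{thintro}\label{t1}
Let $L_n$ be the free Lie algebra of rank $n$ over $k$.
\begin{enumerate}
\item[(a)] If $k$ is infinite, then $H_i(\GL_n(k))\to H_i(\Aut(L_n))$ is an isomorphism for all $i$ and $n$. In particular $\alpha^{L_1}_{n,i}$ is an isomorphism for $n\geq i$.
\item[(b)] For every $k$, the map $\colim_n H_i(\GL_n(k))\to\colim_n H_i(\Aut(L_n))$ is an isomorphism for all $i$.
\item[(c)] If $k$ has $q=2^e$ elements, then $H_{2q-2}(\Aut(L_n);\FF_2)$ is nonzero for every $n\geq3$, although the colimit of these groups is zero. Thus homological stability fails.
\end{enumerate}
\end{thintro}

The only property of Lie algebras behind (a) and (b) is the Shirshov--Witt theorem, that subalgebras of free Lie algebras are free. We use the name \emph{Schreier variety} for a variety with this property and a suitable homogeneity; the precise definition is \ref{schreier}. Other examples are non-associative algebras, pre-Lie algebras in characteristic zero, and modules over a free associative algebra. The general statement is as follows.

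\begin{thintro}\label{t2}
Let $F_n$ be the free algebra of rank $n$ in a Schreier variety over $k$.
\begin{enumerate}
\item[(a)] If $k$ is infinite, the inclusion $\GL_n(k)\subset\Aut(F_n)$ induces an isomorphism in integral homology. If $k$ has characteristic $p>0$, it induces one with coefficients in $\Z[1/p]$.
\item[(b)] For every $k$, the map
$$\Omega B\Big(\coprod_n B\GL_n(k)\Big)\to\Omega B\Big(\coprod_n B\Aut(F_n)\Big)$$
is a weak equivalence. In other words the $K$-theory of the variety is that of $k$, and the two families of groups have the same stable integral homology.
\end{enumerate}
\end{thintro}

Where a Kurosh subgroup theorem is available, we can treat arbitrary free products. In the next statement, an algebra is a vector space with a bilinear product subject to no identity. Every finitely generated algebra is of the form considered there, by Zhukov's analogue of Grushko's theorem \cite{Zh}.

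\begin{thintro}\label{t3}
Let $A=B_1*\cdots*B_r*F_s$, where each $B_j$ is indecomposable for the free product and is not free. If $k$ is infinite, then $\alpha^A_{n,i}$ is an isomorphism for $n\geq2i+2$. If $k$ is finite, there is an $i$ such that $\alpha^{F_1}_{n,i}$ fails to be an isomorphism for infinitely many $n$.
\end{thintro}

The proof also yields a linearisation theorem.

\begin{thintro}\label{t4}
In a Schreier variety, every finite solvable subgroup of $\Aut(F_n)$ whose order is invertible in $k$ is conjugate to a subgroup of $\GL_n(k)$. In particular, in characteristic zero, every automorphism of finite order of $L_n$ is linear in some basis.
\end{thintro}

Here is an outline of the argument.

\smallskip\noindent
Section \ref{s1} treats groups built from general linear groups by iterated affine extensions, which we call triangular. Theorems of Suslin and Quillen show that the extensions are invisible in homology, unstably if $k$ is infinite and stably in general.

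\smallskip\noindent
In Section \ref{s2} we assign positive integer weights to the elements of a basis of $F_n$ and consider the resulting degree functions. They form a directed, hence contractible, poset. The Schreier property gives a canonical way to lower one degree function by a single step towards a smaller one (\ref{lower}). It follows that the subcomplex $\X_n$ of single steps is still contractible (\ref{contr}). Its quotient by $\Aut(F_n)$ does not depend on the variety (\ref{orbits}), and its stabilisers are triangular (\ref{stab}). Comparison with the variety of vector spaces then proves Theorem \ref{t2}. Section \ref{s3} deduces the other statements.

\medskip\noindent
\emph{Note.} Several ideas are borrowed. Spaces of weighted degree functions were introduced for tame polynomial automorphisms by Lamy and Przytycki \cite{LP}, who proved contractibility in dimension three and characteristic zero. The model for all such spaces is \cite{CV}. The passage from a directed poset to its elementary chains is a device of Stein \cite{St}. For modules over $k[t]$, Theorem \ref{t2}(a) recovers the homotopy invariance theorem of Soul\'e and Knudson \cite{So,Kn}. For modules over a free associative algebra, Theorem \ref{t2}(b) recovers a theorem of Gersten \cite{Ge}.

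We prove nothing here about the conjecture for groups. The method does not reach free associative algebras, polynomial algebras, or free products of non-free Lie algebras. We also do not know whether $\Aut(L_n)$ is homologically stable over finite fields of odd order.

\section{Triangular groups and stable homology}\label{s1}

\begin{nota}
Homology has integer coefficients unless others are indicated. For a set $T$, let $\N^{(T)}$ be the monoid of finitely supported functions $T\to\N$, and regard $T$ as its basis. For $m\in\N^{(T)}$ put $\GL_m=\prod_{t\in T}\GL_{m(t)}(k)$.
\end{nota}

\subsection{Triangular systems}

We use three classical results. Let $M$ be a $k$-vector space. The references take $M$ of finite dimension, and the general case follows by passing to a colimit.

\begin{itemize}
\item[K1.] If $k$ is infinite, the inclusion $\GL_r(k)\subset\Hom(k^r,M)\rtimes\GL_r(k)$ is a homology isomorphism. Moreover $H_i(\GL_n(k))\to H_i(\GL_{n+1}(k))$ is bijective for $n\geq i$ (\cite{Su}, \cite{NS}).
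\item[K2.] For every $k$, the inclusion in K1 becomes a homology isomorphism in the colimit over $r$ (\cite{Q76}).
\item[K3.] If $k$ is finite of characteristic $p$, then $\colim_nH_i(\GL_n(k);\FF_p)=0$ for $i>0$ (\cite{Q72}).
\end{itemize}

\begin{df}
Let $T$ be a totally ordered set. A \emph{triangular system} over $T$ is a family of groups $G_m\supset\GL_m$, indexed by $m\in\N^{(T)}$ and increasing with $m$, with $G_0=1$ and the following additional structure. For each $t\in T$ and each $m$ supported strictly below $t$, we are given a $k$-linear representation $M_{t,m}$ of $G_m$ and decompositions
\begin{equation}\label{tri}
G_{m+rt}=\Hom(k^r,M_{t,m})\rtimes(\GL_r(k)\times G_m)\qquad(r\geq0).
\end{equation}
These must be compatible with the subgroups $\GL_m$ and with the inclusions obtained by increasing $r$ or $m$.
\end{df}

\begin{pr}\label{triang}
Let $(G_m)$ be a triangular system.
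\begin{enumerate}
\item If $k$ is infinite, each inclusion $\GL_m\subset G_m$ is a homology isomorphism. In characteristic $p>0$ it is one with coefficients in $\Z[1/p]$.
\item For every $k$, the map $\colim_mH_*(\GL_m)\to\colim_mH_*(G_m)$ is bijective.
\item A finite subgroup of $G_m$ whose order is invertible in $k$ is conjugate to a subgroup of $\GL_m$.
\end{enumerate}
\end{pr}

\begin{proof}
In (\ref{tri}) the subgroup $\Hom(k^r,M_{t,m})\rtimes\GL_r(k)$ is normal, with quotient $G_m$. By K1 and the Lyndon--Hochschild--Serre spectral sequence, $\GL_r(k)\times G_m\subset G_{m+rt}$ is a homology isomorphism when $k$ is infinite. In characteristic $p$ the same holds over $\Z[1/p]$, because a $k$-vector space is then a $\Z[1/p]$-acyclic group. The first point follows by the K\"unneth formula and induction on the size of the support.

For the second point we may assume $T$ finite, with largest element $t$. Take the colimit of (\ref{tri}) over $r$ and $m$, and repeat the argument with K2 and $M=\colim_mM_{t,m}$, by induction on the size of $T$.

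Finally let $H\subset G_{m+rt}$ be finite of invertible order. By induction we may conjugate $H$ so that its image in $G_m$ lies in $\GL_m$. Its component in $\Hom(k^r,M_{t,m})$ is a $1$-cocycle with values in a $k$-vector space, hence a coboundary. One more conjugation removes it.
\end{proof}

\subsection{Group completion}

For a homotopy commutative topological monoid $M$, the group completion theorem \cite{MS} gives a natural isomorphism $H_*(M)[\pi_0^{-1}]\cong H_*(\Omega BM)$. All monoids below are realisations of simplicial monoids.

\begin{lm}\label{gc}
Let $M_\bullet\to M'_\bullet$ be a map of simplicial objects in homotopy commutative monoids. Suppose that $H_*(M_p)[\pi_0^{-1}]\to H_*(M'_p)[\pi_0^{-1}]$ is bijective for each $p$. Then $\Omega B|M_\bullet|\to\Omega B|M'_\bullet|$ is a weak equivalence.
\end{lm}

\begin{proof}
The map $\Omega BM_p\to\Omega BM'_p$ is a homology isomorphism of loop spaces, hence a weak equivalence. So is $BM_p\to BM'_p$, as these spaces are connected. The bar construction commutes with realisation, and realisation preserves levelwise weak equivalences.
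\end{proof}

\section{Homology of the automorphism groups of free algebras}\label{s2}

In this section we construct the complex $\X_n$, describe the action of $\Aut(F_n)$ on it, and prove Theorem \ref{t2}.

\subsection{Schreier varieties}

An algebra is now a $k$-vector space with a given family of multilinear operations, of arities $\geq0$. Operations of arity $0$ are constants, and subalgebras contain them. Let $\V$ be a variety of such algebras, and $F(X)$ its free algebra on a set $X$ of letters.

A \emph{monomial} is an expression formed from the letters by means of the operations. Its \emph{multidegree} counts the occurrences of each letter. Its \emph{cost} is the number of occurrences of operations of arity $0$ or $1$. Cost defines an increasing filtration of $F(X)$, and the associated graded space is again an algebra. A reader interested only in Lie algebras may take all costs to be zero.

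\begin{df}\label{schreier}
We call $\V$ a \emph{Schreier variety} if the following conditions hold.
\begin{itemize}
\item[S1.] Each $F(X)$ is graded by multidegree, and the letters are nonzero in it.
\item[S2.] The graded algebras $F^0(X)$ associated with the cost filtration are the free algebras on $X$ of a variety $\V^0$ in which every subalgebra of a free algebra is free.
\end{itemize}
\end{df}

\begin{ex}
The following are Schreier varieties, with $\V^0=\V$:
\begin{itemize}
\item vector spaces (no operation);
\item Lie algebras \cite{Sh53,Wi};
\item all algebras with one bilinear product \cite{Ku};
\item commutative, or anticommutative, algebras in characteristic $\neq2$ \cite{Sh54};
\item pre-Lie algebras in characteristic $0$ \cite{DU};
\item modules over a free associative algebra \cite{Co85}.
\end{itemize}
An example with constants and $\V^0\neq\V$ appears in \S\ref{free}.
\end{ex}

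We fix a Schreier variety. Give the letters positive integer weights. The \emph{weight} of a monomial is the sum of its cost and of the weights of its letters, counted with multiplicity. This makes $F^0(X)$ a positively graded algebra. For an algebra $P$, let $P^+$ be the span of the values of all operations, and put $Q(P)=P/P^+$. Since $F^0(X)$ is graded by multidegree and by cost, $X$ is a linear basis of $Q(F^0(X))$. Unless we say ``linear'', a basis means a free generating family.

The next lemma is a flagged form of Nielsen reduction (compare \cite{Le}).

\begin{lm}\label{nielsen}
Let $P=F^0(X)$ with $X$ finite and weighted. Let $I_1\subset\cdots\subset I_p$ be graded ideals such that each $P/I_j$ is free in $\V^0$. Then $P$ has a basis of homogeneous elements such that each $I_j$ is generated, as an ideal, by the basis elements that it contains.
\end{lm}

\begin{proof}
We make two observations.

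(i) Homogeneous elements spanning $Q(P)$ generate $P$. This follows by induction on the degree, since the value of an operation has larger degree than each of its arguments.

(ii) If $Y$ is finite and $f:F^0(Y)\to F^0(Y')$ is bijective on $Q$, then $f$ is injective. Indeed, after a linear change of the basis $Y'$ we may identify $Y'$ with $Y$ and assume $f(y)-y\in F^0(Y)^+$ for all $y\in Y$. Grade $F^0(Y)$ by the number of letters plus twice the cost. Then $F^0(Y)^+$ is the part of degree $\geq2$, so $f$ preserves the lowest nonzero homogeneous component of every element.

Now choose homogeneous elements $b_1,\dots,b_n$ whose classes form a linear basis of $Q(P)$, in such a way that those lying in $I_j$ span the image of $I_j$ in $Q(P)$, for each $j$. By (i) and (ii) they form a basis of $P$. Fix $j$. Let $Z$ be the set of those lying in $I_j$, and $Y$ the set of the others. Then $Y$ gives a linear basis of $Q(P/I_j)$, so $F^0(Y)\to P/I_j$ is injective by (ii). Since $P=F^0(Y)\oplus(Z)$ and $(Z)\subset I_j$, we get $I_j=(Z)$.
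\end{proof}

\subsection{The complex of degree functions}

Let $F=F_n$ be the free algebra of $\V$ on $n$ letters. A \emph{weighted basis} $(x,\alpha)$ is a basis $x_1,\dots,x_n$ of $F$ together with integers $\alpha_i\geq1$. It defines a \emph{degree function} $\nu$: for $u\neq0$, $\nu(u)$ is the least $a$ such that $u$ is a linear combination of monomials in the $x_i$ of weight $\leq a$, and $\nu(0)=-\infty$. We say that $(x,\alpha)$ is \emph{adapted} to $\nu$. Nonzero elements have degree $\geq1$.

By S1, $\nu(u)$ is the largest of the degrees of the multihomogeneous components of $u$. On each component, $\nu$ is the cost filtration shifted by a constant. Hence the associated graded algebra $\gr_\nu F$ is the free $\V^0$-algebra on the classes of the $x_i$, with weights $\alpha_i$. We record two consequences of the definitions.

\begin{itemize}
\item[D1.] A degree function $\mu$ satisfies $\mu\leq\nu$ pointwise if and only if $\mu(x_i)\leq\alpha_i$ for all $i$.
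\item[D2.] Arbitrary lifts of a homogeneous basis of $\gr_\nu F$, weighted by their degrees, form a weighted basis adapted to $\nu$.
\end{itemize}
For D2, the homomorphism from the free algebra on the lifts is filtered and is bijective on associated graded algebras, so it is a filtered isomorphism.

Let $\PP$ be the set of degree functions, ordered pointwise. By D1, any two of them lie below the function defined by a fixed basis with large weights. So $\PP$ is directed, and its nerve is contractible. The \emph{height} $h(\nu)=\sum\alpha_i$ depends only on $\nu$, since it can be read off from $Q(\gr_\nu F)$.

We write $\mu\preceq\nu$ if there are a weighted basis $(x,\alpha)$ adapted to $\nu$ and a subset $S\subset\{1,\dots,n\}$ such that $(x,\alpha-1_S)$ is adapted to $\mu$. Here $1_S$ is the indicator function of $S$.

\begin{lm}\label{lower}
Let $\mu\leq\nu$ be degree functions.
\begin{enumerate}
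\item There is a greatest degree function $\nu_\mu$ such that $\nu_\mu\leq\max(\nu-1,\mu)$. It increases with $\mu$ and satisfies $\mu\leq\nu_\mu\preceq\nu$.
\item If $\mu<\nu$ then $\nu_\mu<\nu$. If $\mu\preceq\nu$ then $\nu_\mu=\mu$.
\item If $\nu\geq\mu_1\geq\cdots\geq\mu_p$, there are a weighted basis $(x,\alpha)$ adapted to $\nu$ and subsets $S_1\subset\cdots\subset S_p$ such that $(x,\alpha-1_{S_j})$ is adapted to $\nu_{\mu_j}$ for every $j$.
\end{enumerate}
\end{lm}

\begin{proof}
The identity of $F$ induces a graded homomorphism $\gr_\nu F\to\gr_\mu F$. Let $I(\nu,\mu)$ be its kernel. The class of a nonzero element $u$ lies in this kernel exactly when $\mu(u)<\nu(u)$. The quotient by $I(\nu,\mu)$ is a subalgebra of the free algebra $\gr_\mu F$, so it is free by S2.

Apply Lemma \ref{nielsen} to the chain $I(\nu,\mu_1)\subset\cdots\subset I(\nu,\mu_p)$, and lift the resulting basis by D2. We obtain a weighted basis $(x,\alpha)$ adapted to $\nu$ such that $I(\nu,\mu_j)$ is generated by the classes of the $x_i$ with $i$ in
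$$S_j=\{i:\mu_j(x_i)<\alpha_i\}.$$
Fix $j$, and write $\mu=\mu_j$ and $S=S_j$. For $i\in S$ we have $\alpha_i-1\geq\mu(x_i)\geq1$. So $(x,\alpha-1_S)$ is a weighted basis. It defines a degree function $\lambda\preceq\nu$.

We claim that $\lambda\leq\max(\nu-1,\mu)$. Let $\nu(u)=a$. If $\mu(u)=a$, the inequality holds because $\lambda\leq\nu$. If $\mu(u)<a$, the class of $u$ lies in $I(\nu,\mu)$. Then, modulo elements of $\nu$-degree $\leq a-1$, the element $u$ is a combination of monomials of weight $a$ each containing some $x_i$ with $i\in S$. Therefore $\lambda(u)\leq a-1$, which proves the claim.

On the elements $x_i$, the functions $\lambda$ and $\max(\nu-1,\mu)$ agree. By D1, $\lambda$ is thus the greatest degree function below $\max(\nu-1,\mu)$. This gives the first and third points.

If $S$ is empty then $I(\nu,\mu)=0$, so $\mu=\nu$. If $\mu\preceq\nu$, then $\max(\nu-1,\mu)$ and $\mu$ agree on a common adapted basis, so $\nu_\mu\leq\mu$ by D1. This gives the second point.
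\end{proof}

Repeatedly replacing $\nu$ by $\nu_\mu$ lowers the height until $\mu$ is reached. In particular $\mu<\nu$ implies $h(\mu)<h(\nu)$.

\begin{df}
The $p$-simplices of $\X_n$ are the sequences $\nu_0\geq\cdots\geq\nu_p$ in $\PP$ such that $\nu_j\preceq\nu_0$ for every $j$.
\end{df}

By Lemma \ref{lower}, the terms of such a sequence have a common adapted basis, with weights $\alpha-1_{S_j}$ for an increasing family of subsets $S_j$. Hence $\nu_j\preceq\nu_i$ for $i\leq j$. So $\X_n$ is a simplicial subset of the nerve of $\PP$, of dimension at most $n$. We also regard it as an ordered simplicial complex.

\begin{theo}\label{contr}
The complex $\X_n$ is contractible.
\end{theo}

\begin{proof}
Filter $\X_n$ and the nerve of $\PP$ by height. Distinct elements of equal height are incomparable. So each step of the filtration attaches one cone for each vertex $\nu$ of the given height. For $\PP$, the base of this cone is the nerve of $\PP_{<\nu}$. For $\X_n$, it is the nerve of
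$$\mathcal D_\nu=\{\mu<\nu:\mu\preceq\nu\}.$$
By Lemma \ref{lower}, $\mu\mapsto\nu_\mu$ is an order-preserving retraction of $\PP_{<\nu}$ onto $\mathcal D_\nu$, and $\mu\leq\nu_\mu$. The inclusion $\mathcal D_\nu\subset\PP_{<\nu}$ is therefore a homotopy equivalence. By the gluing lemma and induction on the height, so is the inclusion of $\X_n$ in the nerve of $\PP$, which is contractible.
\end{proof}

\subsection{Action of the automorphism group}

The group $\Aut(F_n)$ acts on $\X_n$ by $g\nu=\nu\circ g^{-1}$, and it preserves the order. A \emph{$p$-type} is a sequence $t=(a_0,\dots,a_p)$ of positive integers with $a_0\geq\cdots\geq a_p\geq a_0-1$. The set $T_p$ of $p$-types is totally ordered by componentwise comparison. A $p$-simplex is specified by a basis together with a type for each of its elements, namely $(\nu_0(x_i),\dots,\nu_p(x_i))$. Counting the basis elements of each type gives a function $m\in\N^{(T_p)}$ with sum $n$.

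\begin{lm}\label{orbits}
The function $m$ depends only on the simplex. It identifies the set of orbits of $p$-simplices with the set of elements of $\N^{(T_p)}$ with sum $n$.
\end{lm}

\begin{proof}
The dimension of $Q(\gr_{\nu_0}F)$ in degree $a$ is the number of basis elements with $a_0=a$. The ideal $I(\nu_0,\nu_j)$ is generated by the classes of the basis elements with $a_j<a_0$. So its image in that space has dimension equal to the number of basis elements with $a_0=a$ and $a_j=a-1$. These numbers determine $m$, which is therefore well defined and invariant. Conversely, $\Aut(F_n)$ is transitive on bases, and every $m$ occurs.
\end{proof}

\subsection{Functoriality}\label{funct}

Concatenation of weighted bases defines maps $\X_n\times\X_{n'}\to\X_{n+n'}$. They do not depend on the choice of adapted bases, by D1. They are simplicial, strictly associative, and equivariant for $\Aut(F_n)\times\Aut(F_{n'})\to\Aut(F_{n+n'})$.

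Let $M_p$ be the classifying space of the groupoid whose objects are the pairs $(n,\sigma)$, with $\sigma$ a $p$-simplex of $\X_n$, and whose morphisms are given by the actions of the groups $\Aut(F_n)$. This groupoid is strictly monoidal, and block permutations make it symmetric. Thus $M_\bullet$ is a simplicial object in homotopy commutative monoids. Its realisation is the disjoint union of the Borel constructions of the $\X_n$. By Theorem \ref{contr}, the projection
\begin{equation}\label{borel}
|M_\bullet|\longrightarrow\coprod_nB\Aut(F_n)
\end{equation}
is a weak equivalence of monoids.

All of this applies to the variety of vector spaces. We denote the resulting objects by $\X_n^{\lin}$ and $M_\bullet^{\lin}$. View $k^n$ as the span of the letters in $F_n$. A linear basis of $k^n$ is a basis of $F_n$, so we obtain a $\GL_n(k)$-equivariant simplicial map $\X_n^{\lin}\to\X_n$, well defined by D1. It respects concatenation and types. By Lemma \ref{orbits} it is bijective on orbits.

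\subsection{Stabilisers}

For $m\in\N^{(T_p)}$, consider the free algebra $F$ on letters $x_{t,j}$, with $t\in T_p$ and $1\leq j\leq m(t)$. Giving $x_{t,j}$ the type $t$ defines a simplex $(\nu_0,\dots,\nu_p)$. Let $G_m$ be its stabiliser. It contains $\GL_m$, and it increases with $m$ when automorphisms are extended by the identity on new letters.

\begin{pr}\label{stab}
The groups $G_m$ form a triangular system over $T_p$.
\end{pr}

\begin{proof}
For a type $s=(b_0,\dots,b_p)$, put $F_{\leq s}=\{u:\nu_j(u)\leq b_j\text{ for all }j\}$. This subspace is graded by multidegree. By D1, an automorphism $g$ lies in the stabiliser if and only if $g$ and $g^{-1}$ send each letter of type $s$ into $F_{\leq s}$, for every $s$.

Write the multiplicity function as $m+rt$, with $m$ supported strictly below $t$. Let $W=k^r$ be the span of the letters of type $t$, and $F'$ the subalgebra generated by the other letters. Consider a nonzero multihomogeneous element involving a letter of type $t$. Its degrees $(\nu_0,\dots,\nu_p)$ are at least $t$, and they are all strictly larger unless it is a scalar multiple of that letter. Consequently
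$$F_{\leq s}\subset F'\quad(s<t),\qquad F_{\leq t}=W\oplus M_{t,m},\quad\text{where }M_{t,m}=F'\cap F_{\leq t}.$$
An element of $G_{m+rt}$ therefore preserves $F'$, on which it restricts to an element of $G_m$. It also preserves $F_{\leq t}$ and $M_{t,m}$. So its restriction to $W$ is the sum of an element of $\GL(W)$ and a linear map $W\to M_{t,m}$.

Conversely, $G_m$ and $\GL(W)$ are commuting subgroups of $G_{m+rt}$. Each $f\in\Hom(W,M_{t,m})$ gives an element of $G_{m+rt}$ that fixes $F'$ and sends $w$ to $w+f(w)$. This is the decomposition (\ref{tri}), and it is compatible with the addition of letters.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{orbits}, the map $M_p^{\lin}\to M_p$ is equivalent to
$$\coprod_{m\in\N^{(T_p)}}BG_m^{\lin}\longrightarrow\coprod_{m\in\N^{(T_p)}}BG_m,$$
where $G_m^{\lin}$ is the stabiliser in the variety of vector spaces. We have $\GL_m\subset G_m^{\lin}\subset G_m$, and both families are triangular systems by Proposition \ref{stab}.

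Under the hypotheses of (a), Proposition \ref{triang}(1) shows that $M_p^{\lin}\to M_p$ is a homology isomorphism, with the stated coefficients, for every $p$. So is the map of realisations. By (\ref{borel}) this map is $\coprod B\GL_n(k)\to\coprod B\Aut(F_n)$, which proves (a).

Now let $k$ be arbitrary. Multiplication by the component $t\in T_p$ acts on $H_*(M_p)$ through the inclusions $G_m\subset G_{m+t}$. Hence
$$H_*(M_p)[\pi_0^{-1}]\cong\Z[\Z^{(T_p)}]\otimes\colim_mH_*(G_m),$$
and likewise for $M_p^{\lin}$. By Proposition \ref{triang}(2) the hypothesis of Lemma \ref{gc} holds. Together with (\ref{borel}), that lemma gives the weak equivalence in (b). The assertion on stable homology follows from the group completion theorem.
\end{proof}

Parts (a) and (b) of Theorem \ref{t1} are the case of Lie algebras, the stable range being given by K1.

\section{Free products, finite fields and finite subgroups}\label{s3}

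\subsection{Free products over an infinite field}\label{free}

In this paragraph, an algebra has one bilinear product and satisfies no identity. We use Kurosh's theorem \cite{Ku}: a subalgebra of a free product is the free product of its intersections with the factors and of a free algebra, and subalgebras of free algebras are free.

For an algebra $B$, let $\V_B$ be the variety of algebras equipped with a homomorphism from $B$. It has one constant for each element of a linear basis of $B$. Its free algebras are the $B*F(X)$, and their automorphisms are those fixing $B$ pointwise.

\begin{lm}
The variety $\V_B$ is a Schreier variety.
\end{lm}

\begin{proof}
The algebra $B*F(X)$ has a linear basis formed by the monomials, in the letters and the constants, in which no two constants are multiplied together. This gives S1. It also shows that the associated graded algebra for the cost is $B_0*F(X)$, where $B_0$ is the space $B$ with zero product. By Kurosh's theorem, a subalgebra of $B_0*F(X)$ containing $B_0$ is the free product of $B_0$ and a free algebra. So S2 holds with $\V^0=\V_{B_0}$.
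\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} for infinite $k$]
Write $A^{*n}=B*F_{sn}$, where $B=(B_1*\cdots*B_r)^{*n}$. The image of one of the factors of $B$ under an automorphism of $A^{*n}$ is indecomposable and not free. By Kurosh's theorem it lies in a single factor of $B$. Applying this to the inverse as well, we see that automorphisms permute these factors. Thus
$$\Aut(A^{*n})=\Aut_{\V_B}(B*F_{sn})\rtimes\Aut(B),\qquad\Aut(B)=\prod_j\Aut(B_j)\wr\mathfrak S_{e_jn}.$$
In the product, $B_j$ runs through representatives of the isomorphism classes of factors, and $e_j\geq1$ is its multiplicity in $A$.

By Theorem \ref{t2}(a) for $\V_B$ and the Lyndon--Hochschild--Serre spectral sequence, the inclusion
$$\GL_{sn}(k)\times\prod_j\Aut(B_j)\wr\mathfrak S_{e_jn}\ \subset\ \Aut(A^{*n})$$
is a homology isomorphism. For $n\geq2i+2$, stabilisation is an isomorphism in degrees $\leq i$ on each factor of the left-hand side. This is K1 for the linear group, and \cite[\S1.2]{CDG} or \cite[Prop.~1.6]{HW} for the wreath products. The K\"unneth formula completes the proof.
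\end{proof}

\subsection{Failure of stability over finite fields}

Let $k$ have $q$ elements and characteristic $p$. Let $\V$ be a Schreier variety whose only operation is a bilinear product. Assume that $\V$ contains a finite-dimensional simple algebra $\mathfrak s=\mathfrak s\mathfrak s$, generated by two elements, with a nonzero linear form $\tau$ invariant under $\Aut(\mathfrak s)$.

\begin{ex}\label{simple}
In the variety of all algebras, take $\mathfrak s=k$ and $\tau=\mathrm{id}$.

For Lie algebras in characteristic $2$, take $\mathfrak s=k^3$ with the cross product. It is perfect of dimension $3$, hence simple, and it is generated by two coordinate vectors. Put $\tau(a,b,c)=a+b+c$. The characteristic polynomial of $\mathrm{ad}(u)$ is $z^3+\tau(u)^2z$, so $\tau$ is invariant.
\end{ex}

Let $C$ be a free algebra of finite rank at least $2$. For each ideal $I$ with $C/I\cong\mathfrak s$, the form $\tau$ induces a well-defined form $\tau_I$ on $C$. There are finitely many such ideals, and at least one. Put $\lambda=\sum_I\tau_I$.

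\begin{lm}\label{form}
The form $\lambda$ is nonzero and invariant under $\Aut(C)$. It vanishes on the subalgebra generated by any proper subset of a basis of $C$, and in particular on every element of a basis.
\end{lm}

\begin{proof}
Invariance is clear. Let $I_1,\dots,I_e$ be the ideals. For $j>1$, the ideal $I_j$ maps onto $C/I_1$, by simplicity. As $\mathfrak s\mathfrak s=\mathfrak s$, so does the product $(\cdots(I_2I_3)\cdots)I_e$, which lies in $I_2\cap\cdots\cap I_e$. On that intersection $\lambda=\tau_{I_1}$, so $\lambda\neq0$.

If $u$ is an expression in the elements of a basis other than $y$, then $y\mapsto y+u$ defines an automorphism. Invariance gives $\lambda(u)=0$.
\end{proof}

\begin{pr}\label{unstable}
For every $n\geq3$, the group $H^{2q-2}(\Aut(F_n);\FF_p)$ is nonzero.
\end{pr}

\begin{proof}
Put $G=\Aut(F_n)$ and take coefficients in $\FF_p$. Let $\Aff=k\rtimes k^*$. The Bocksteins of the $q-1$ nonzero homomorphisms $k\to\FF_p$ have a nonzero product, which is invariant under $k^*$. So $H^{2q-2}(\Aff)\neq0$. We shall embed $\Aff$ in $G$ so that restriction is surjective in positive degrees.

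Call a vertex of $\X_n$ \emph{tied} if an adapted basis has at least two elements of maximal weight. Let $\mathcal A$ be the full subcomplex on the tied vertices. If $\nu$ is not tied, let $x$ be its basis element of maximal weight. Let $C$ be the subalgebra generated by the other basis elements, and put $D=C\oplus kx$. The \emph{flag} $(C,D)$ depends only on $\nu$: the subalgebra $C$ is generated by the elements of degree $<\nu(x)$, and $D$ is spanned by $C$ and the elements of degree $\nu(x)$.

In a simplex not contained in $\mathcal A$, a common adapted basis has a unique element of largest type. So all its untied vertices have the same flag, which we call the flag of the simplex. The group $G$ is transitive on flags. Fix one, $(C,D)$, with stabiliser $P$. Let $Y$ be the union of the closed simplices having this flag, and put $\partial Y=Y\cap\mathcal A$. The chain complex $C_*(\X_n,\mathcal A)$ is induced from the $P$-complex $C_*(Y,\partial Y)$. By Shapiro's lemma, restriction is an isomorphism
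$$H^*_G(\X_n,\mathcal A)\cong H^*_P(Y,\partial Y).$$

The algebra $C$ is free of rank $n-1\geq2$, so it carries the form $\lambda$. The group $P$ acts on the plane $E=D/\ker\lambda$ and fixes the line $C/\ker\lambda$ pointwise. This gives a homomorphism $P\to\Aff$. The other lines of $E$ form an $\Aff$-set $\mathbf A\cong\Aff/k^*$.

Let $\nu$ be a vertex of $\partial Y$, with maximal weight $a$. Choose a simplex with flag $(C,D)$ containing $\nu$, and a common adapted basis whose element of largest type is $x$. Then $\nu(x)=a$, and $\nu(y)=a$ for some other basis element $y$. An element of $C$ of degree $\leq a$ is a combination of basis elements and of monomials not involving $y$. By Lemma \ref{form} it lies in $\ker\lambda$. Hence the image in $E$ of $\{u\in D:\nu(u)\leq a\}$ is the line spanned by $x$.

This line is defined by $\nu$ alone, and the computation shows that it is the same for all vertices of a simplex of $\partial Y$. We have obtained a $P$-equivariant map $\partial Y\to\mathbf A$. Sending the untied vertices to the cone point extends it to a map of pairs $(Y,\partial Y)\to(\mathrm{Cone}\,\mathbf A,\mathbf A)$. Consider the composite
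\begin{equation}\label{comp}
H^i_{\Aff}(\mathrm{Cone}\,\mathbf A,\mathbf A)\to H^i_P(Y,\partial Y)\cong H^i_G(\X_n,\mathcal A)\to H^i_G(\X_n)=H^i(G).
\end{equation}

Choose $w\in C$ with $\lambda(w)=1$, and a basis of $F_n$ consisting of a basis of $C$ and an element $x\in D$. The automorphisms that fix $C$ and send $x$ to $bx+cw$, with $b\in k^*$ and $c\in k$, form a subgroup of $P$ mapping isomorphically onto $\Aff$. This subgroup fixes the untied vertex obtained by giving $x$ a sufficiently large weight and the other basis elements weight $1$.

Restricting to that vertex shows that (\ref{comp}), followed by restriction to this copy of $\Aff$, is the natural map $H^i_{\Aff}(\mathrm{Cone}\,\mathbf A,\mathbf A)\to H^i(\Aff)$. That map is onto for $i>0$, since $H^i_{\Aff}(\mathbf A)=H^i(k^*)=0$.
\end{proof}

On the other hand, Theorem \ref{t2}(b) and K3 give $\colim_nH_{2q-2}(\Aut(F_n);\FF_p)=0$. So the stabilisation maps on these nonzero groups fail to be injective for infinitely many $n$. By the universal coefficient theorem, integral stability fails in degree $2q-2$ or $2q-3$. With Example \ref{simple}, this proves Theorem \ref{t1}(c) and the second half of Theorem \ref{t3}.

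\subsection{Finite subgroups}

\begin{lm}\label{fixed}
For every subgroup $N$ of $\GL_n(k)$, the fixed complex $\X_n^N$ is contractible.
\end{lm}

\begin{proof}
The action preserves the order, so $\X_n^N$ is the full subcomplex on the invariant degree functions. The standard basis with a constant weight defines an invariant degree function, and for large weights this dominates any given one. Thus $\PP^N$ is nonempty and directed. If $\mu\leq\nu$ are invariant, then so is $\nu_\mu$, by its characterisation in Lemma \ref{lower}. The proof of Theorem \ref{contr} now applies to $\PP^N$ without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We use induction on the order of the solvable group $H$. If $H\neq1$, choose a normal subgroup $N$ of prime index. After conjugation we may assume $N\subset\GL_n(k)$. The group $H/N$ acts on $\X_n^N$, which is finite-dimensional and contractible by Lemma \ref{fixed}.

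A nontrivial finite group has infinite cohomological dimension, so it cannot act freely on such a complex. As $H/N$ has prime order, it fixes a simplex, and therefore a vertex. So $H$ is conjugate to a subgroup of one of the stabilisers $G_m$. Propositions \ref{stab} and \ref{triang}(3) conjugate it into $\GL_m\subset\GL_n(k)$.
\end{proof}

\end{document}
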